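\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\K{{\mathbb K}}
\newcommand\g{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\p{\partial}
\newcommand\J{\mathbf{J}}
\newcommand\V{\mathbf{V}}
\newcommand\W{\mathcal{W}}
\newcommand\M{\mathcal{M}}
\newcommand\F{\mathcal{F}}
\newcommand\T{\mathcal{T}}
\newcommand\CC{\mathcal{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Pten{\mathrm{Pic}^{\mathrm{ten}}_\g}
\newcommand\gr{\mathrm{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The weight lattice of relative differential invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

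\begin{abstract}
Let $\g$ be a Lie algebra of holomorphic vector fields on a connected complex manifold $M$. Kruglikov and Schneider showed that the weight of a polynomial $\g$-invariant divisor on a jet space of submanifolds of $M$ is pulled back from 1-jets. We determine exactly which weights occur, with no assumption on $\g$ or on the divisor.

We first show that every divisor on such a jet space is automatically polynomial. We then identify the weights with the tensorial line bundles on which the stabilizer of a generic jet acts trivially, the stabilizer being taken in a Galois group $H$ attached to $\g$. Modulo the weights of invariant divisors on $M$, they form a finitely generated group of rank at most $\dim M+1$.

If $\dim H<\infty$, for instance if $\g$ is finite-dimensional and transitive, then every tensorial weight occurs by order $\dim H+2$. Both bounds are attained. The proof also classifies the Lie algebras whose prolonged orbit dimensions pseudo-stabilize, and gives the optimal order at which an algebraic action becomes generically free on jets.
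\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on weights of relative invariants}

A relative invariant of a Lie algebra $\g$ of vector fields is a function $R$ with $X(R)=\lambda(X)R$ for all $X\in\g$, and the cocycle $\lambda$ is its weight. On jet spaces the zero sets of such functions are the invariant scalar differential equations, so one wants to know which weights occur. Locally, near a regular orbit, this was settled by Fels and Olver \cite{FO}.

The global theory is due to Kruglikov and Schneider \cite{KS1}. There a relative invariant on a complex manifold $M$ is an invariant divisor, and its weight is its image under the homomorphism
\[
j_\g\colon\mathrm{Div}_\g(M)\to\Pic_\g(M)
\]
to the group of $\g$-equivariant line bundles. Transversality of the lift is necessary for a bundle to be a weight \cite[Th.\,2]{KS1}. For algebraic actions and lifts it is sufficient after passing to a power of the bundle \cite[\S2.5]{KS1}. The main application to differential invariants is \cite[Th.\,4]{KS1}: an invariant divisor on $k$-jets that is \emph{polynomial} in the higher derivatives has its weight in the equivariant Picard group of the space of 1-jets.

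This is only an upper bound. In all three examples on jets in \cite{KS1} the weights form a proper subgroup, which is found by computing invariants. The sequel \cite{KS2} extends the reduction to 1-jets to rational invariants on a class of differential equations. It also proves that the weights form a finitely generated group for \emph{algebraic} and \emph{transitive} pseudogroups, which is the setting of the global Lie--Tresse theorem \cite{KL}. Our purpose is to compute this group on jet spaces, and to do so without the three emphasized hypotheses.

\subsection{A setup for the weight lattice}

Throughout, $M$ is a connected complex manifold of dimension $N=n+m$ with $n,m\ge1$, and $\g$ is any Lie algebra of holomorphic vector fields on $M$. Let $\J^k$ be the space of $k$-jets of $n$-dimensional submanifolds of $M$, with projections $\pi_{k,l}\colon\J^k\to\J^l$, and let $F^k$ be the typical fiber of $\J^k\to\J^0=M$. Put
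\[
\W_k=\mathrm{im}\,j_{\g^{(k)}}\subset\Pic_{\g^{(k)}}(\J^k).
\]
Thus $\W_k$ consists of the weights of all analytic invariant divisors on $\J^k$, and $\W_0$ of the weights of invariant divisors on $M$.

Let $\tau$ be the tautological bundle of rank $n$ on the Grassmann bundle $\J^1$, and let $\nu=TM/\tau$ and $\kappa=\Lambda^n\tau^*$. For $L\in\Pic_\g(M)$ and $d\in\Z$ we write $(L,d)$ for the equivariant bundle $L\otimes\kappa^d$ on $\J^k$, omitting pullbacks.

Call $L\in\Pic_\g(M)$ \emph{tensorial} if it is meromorphically and equivariantly a subquotient of a tensor bundle on $M$. Such bundles form a subgroup $\Pten(M)$. In Section \ref{sect:galois} we attach to $\g$ a pro-algebraic group $H$ of formal transformations fixing a generic point of $M$. It acts on $F^k$, and every tensorial $L$ defines a character $\chi_L$ of $H$.

For transitive $\g$ the group $H$ is the Zariski closure of the isotropy group of the pseudogroup generated by $\g$, and $L\mapsto\chi_L$ is an isomorphism of $\Pten(M)$ onto the character group $X(H)$. In general $H$ is defined over a field of meromorphic functions. It is modeled on Katz's generic Galois group \cite{Ka} and on Malgrange's Galois groupoid \cite{Ma,BCD}.

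\subsection{Overview of the results}

The first theorem shows that the polynomiality hypothesis of \cite[Th.\,4]{KS1} always holds on $\J^k$.

\begin{theorem}\label{Th1}
Let $k\ge1$. Every effective divisor on $\J^k$ is polynomial in the fibers of $\pi_{k,1}$. The map $(L,d)\mapsto L\otimes\kappa^d$ embeds $\Pic_\g(M)\oplus\Z$ in $\Pic_{\g^{(k)}}(\J^k)$, and its image contains $\W_k$.
\end{theorem}

We therefore have a chain $\W_0\subset\W_1\subset\cdots$ in $\Pic_\g(M)\oplus\Z$. Its union $\W$ is the \emph{weight lattice}. Our main result describes every term of the chain.

\begin{theorem}\label{Th2}
Let $k\ge1$. Then $(L,d)\in\W_k$ if and only if $L$ is tensorial and, for all $z$ in a dense Zariski open subset of $F^k$,
\begin{equation}\label{eq:main}
\chi_L(h)=\det(h|_{\tau_z})^d\qquad\text{for all $h$ in the stabilizer $H_z$}.
\end{equation}
\end{theorem}

As a consequence, finite generation on jet spaces needs neither algebraicity nor transitivity, and the rank has a universal bound.

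\begin{theorem}\label{Th3}
The group $\W/\W_0$ is finitely generated of rank at most $\dim M+1$, and this rank is attained for all $n$ and $m$. If $\g$ is transitive, then $\W_0=0$.
\end{theorem}

One has to divide by $\W_0$, since that group need not be finitely generated (Example A). We say that $\g$ has \emph{finite type} if $\dim H<\infty$. In this case condition \eqref{eq:main} eventually disappears.

\begin{theorem}\label{Th4}
If $\g$ has finite type, then
\[
\W=\W_{\dim H+2}=\Pten(M)\oplus\Z .
\]
In particular, $\W\simeq X(H)\oplus\Z$ for every finite-dimensional transitive $\g$. The order $\dim H+2$ cannot be replaced by $\dim H+1$.
\end{theorem}

Without transitivity the conclusion can fail even when $\dim\g=1$ (Example D).

The order bound rests on a refinement of Ovsiannikov's stabilization theorem \cite{Ov}, \cite[Ch.\,5]{O1}. For a finite-dimensional Lie algebra of vector fields let $s_k$ be the generic dimension of its isotropy algebras on $\J^k$. These numbers decrease to zero. If $s_k=s_{k+1}>0$, the algebra is said to \emph{pseudo-stabilize} at order $k$.

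\begin{theorem}\label{Th5}
{\rm(i)} A finite-dimensional Lie algebra of holomorphic vector fields on $M$ pseudo-stabilizes at order $k$ if and only if, in suitable coordinates $x^1,\dots,x^n,y^1,\dots,y^m$ near a generic point, it equals
\begin{equation}\label{eq:model}
\Bigl\langle\p_{x^i},\ \ x^\sigma\p_{y^j}\ (|\sigma|\le k),\ \ \sum x^i\p_{x^i}+(k+1)\sum y^j\p_{y^j}\Bigr\rangle .
\end{equation}
{\rm(ii)} Let an algebraic group act faithfully on a smooth irreducible variety $M$, with generic stabilizers of dimension $s$. Then it acts freely on a dense open subset of $\J^{s+2}$. The order $s+2$ cannot be replaced by $s+1$.
\end{theorem}

Part (i) was proved for $k=0$ by Olver \cite{O2}, and in the plane it follows from Lie's classification \cite{O1}. Generic freeness in some order is known from the work of Adams \cite{A1,A2} and of Adams and Olver \cite{AO} on Olver's freeness conjecture, so the point of (ii) is the order. The finite groups that remain after an action has become locally free are related to the radicals in moving frame formulas discussed in \cite{K}.

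Theorem \ref{Th1} follows from Propositions \ref{prop:chow} and \ref{prop:embed}. Theorems \ref{Th2} and \ref{Th3} are proved in Section \ref{sect:weights}, and Theorems \ref{Th4} and \ref{Th5} in Sections \ref{sect:pseudo} and \ref{sect:free}. The sharpness statements are verified in Examples A and C.

\section{Analytic divisors on jet spaces and their weights}

We regard a $\g$-equivariant bundle as a bundle on whose sheaf of sections $\g$ acts by the Leibniz rule. An equivariant line bundle is a weight exactly when it has a nonzero invariant meromorphic section.

\subsection{Jets of parametrized submanifolds}

Let $\Delta^k_r$ be the group of $k$-jets of biholomorphisms of $(\C^r,0)$, and let $\Delta_r=\varprojlim\Delta_r^k$. The group $\Delta^k_r$ is an extension of $GL(r)$ by a unipotent group, so its algebraic characters are the powers of the determinant. Each finite-dimensional algebraic representation $V$ of $\Delta_N$ defines a \emph{natural bundle} $\V$ on $M$, on which vector fields act by Lie derivatives. Tensor bundles are those that come from representations of $GL(N)$.

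Let $W^k$ be the vector space of $k$-jets of maps $(\C^n,0)\to(\C^N,0)$, and let $W^k_\circ$ consist of the jets of immersions. Then $F^k=W^k_\circ/\Delta^k_n$. The basic observation is that
\begin{equation}\label{eq:codim}
W^k\setminus W^k_\circ\ \text{ has codimension }\ m+1\ge2 .
\end{equation}
For a coordinate ball $B\subset M$ we have a principal $\Delta^k_n$-bundle $B\times W^k_\circ\to\J^k|_B$. A vector field $X$ on $B$ prolongs to a field $\tilde X$ on $B\times W^k$ that commutes with $\Delta^k_n$ and projects to $X^{(k)}$.

The homotheties of $\C^n$ act on $W^k$ with positive weights $1,\dots,k$. We denote this action by $a\mapsto t\cdot a$ and its generator by $\xi$. A holomorphic function $f(x,a)$ on $B\times W^k$ with $\xi f=ef$ is a polynomial in $a$, and it is independent of $a$ if $e=0$.

Let $V_{k,d}$ be the space of polynomials $f$ on $W^k$ such that
\begin{equation}\label{eq:Vkd}
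f(a\circ g)=(\det g'(0))^d f(a)\qquad\forall g\in\Delta^k_n .
\end{equation}
They satisfy $\xi f=ndf$, so $V_{k,d}$ is a finite-dimensional representation of $\Delta^k_N$. The corresponding bundles $\V_{k,d}$ are the bundles of invariant jet differentials of Demailly \cite{Dem} for $n=1$; see \cite{PR} for $n>1$.

Sections of $\kappa^d$ on $\J^k|_B$ are functions on $B\times W^k_\circ$ satisfying \eqref{eq:Vkd}. By \eqref{eq:codim} and Hartogs' theorem, the holomorphic sections of $L\otimes\kappa^d$ on $\J^k$ are therefore the holomorphic sections of $L\otimes\V_{k,d}$ on $M$.

\subsection{Every divisor is polynomial}

We use the Remmert--Stein theorem \cite{RS}: if $Y$ is an analytic subset of a complex manifold and $Z$ is an analytic subset of its complement, of pure dimension greater than $\dim Y$, then the closure of $Z$ is analytic. The following argument adapts their proof of Chow's theorem.

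\begin{prop}\label{prop:chow}
Let $k\ge1$. An effective divisor $D$ on $\J^k$ is the zero divisor of a holomorphic section $R$ of $L\otimes\kappa^d$, for some line bundle $L$ on $M$ and some $d\ge0$. In particular, $D$ is polynomial. If $D$ is $\g^{(k)}$-invariant, then $L$ has a $\g$-equivariant structure for which $R$ is invariant.
\end{prop}

\begin{proof}
Pull $D$ back to $B\times W^k_\circ$. By \eqref{eq:codim} and the Remmert--Stein theorem it extends to a $\Delta^k_n$-invariant effective divisor on $B\times W^k$. This manifold is Stein and contractible, so the extension is the divisor of a holomorphic function $f$. The function $h=\xi(f)/f$ is holomorphic on $B\times W^k_\circ$ by invariance, and hence on $B\times W^k$. Put
\[
\phi(x,a)=\int_0^1\bigl(h(x,t\cdot a)-h(x,0)\bigr)\frac{dt}{t}.
\]
Then $\xi\phi=h-h(x,0)$. After replacing $f$ by $e^{-\phi}f$ we have $\xi f=h(x,0)f$. Expanding $f$ in homogeneous components shows that $h(x,0)$ is a constant integer $e\ge0$. Thus $f$ is a polynomial in $a$.

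A nowhere vanishing holomorphic function that is a ratio of two polynomials in $a$ does not depend on $a$. Hence $f(x,a\circ g)=c(x,g)f(x,a)$ for $g\in\Delta^k_n$. Whenever $f(x,\cdot)\not\equiv0$, the function $c(x,\cdot)$ is an algebraic character. So $f$ satisfies \eqref{eq:Vkd} with $nd=e$.

Cover $M$ by balls $B_\alpha$ and choose such functions $f_\alpha$. By the same principle $f_\alpha/f_\beta\in\OO^\times(B_\alpha\cap B_\beta)$. It follows that $d$ does not depend on $\alpha$, that these ratios define a line bundle $L$, and that the $f_\alpha$ define the section $R$. Restricting $f_\alpha$ to the jets of graphs $x\mapsto(x,y(x))$ gives a polynomial in the derivatives $y^j_\sigma$ that defines $D$.

If $D$ is invariant, then $\lambda_\alpha(X)=\tilde X(f_\alpha)/f_\alpha$ is holomorphic on $B_\alpha\times W^k$. It is annihilated by $\xi$, because $[\xi,\tilde X]=0$. So $\lambda_\alpha(X)\in\OO(B_\alpha)$. These functions are cocycles, they are compatible with the transition functions $f_\alpha/f_\beta$, and they define the required action on $L$.
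\end{proof}

\begin{prop}\label{prop:embed}
For $k\ge1$ the map $\Pic_\g(M)\oplus\Z\to\Pic_{\g^{(k)}}(\J^k)$ is injective, and for $k=1$ it is bijective. The group $\W_k$ is generated by the pairs $(L,d)$ for which $L\otimes\V_{k,d}$ has a nonzero invariant holomorphic section.
\end{prop}

\begin{proof}
Suppose that $L\otimes\kappa^d$ has a nowhere vanishing invariant section. By \eqref{eq:codim} its local expressions have no zeros on $B\times W^k$. They are therefore independent of $a$, so $d=0$ and $L$ is equivariantly trivial.

An equivariant line bundle on $\J^1$ becomes trivial on the Grassmann fibers after a twist by a power of $\kappa$. It is then the pullback of its direct image, which inherits the action. This gives surjectivity for $k=1$.

Finally, write an invariant divisor locally as $f_+/f_-$ with $f_\pm$ coprime. The difference $X(f_+)/f_+-X(f_-)/f_-$ is holomorphic, and the polar sets of its two terms have no common component. So both terms are holomorphic. Thus every invariant divisor is a difference of effective invariant divisors, and Proposition \ref{prop:chow} applies to these.
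\end{proof}

\begin{remark}
Suppose that $\pi\colon M\to M'$ is a fiber bundle with $\dim M'=n$ and that $\g$ is projectable. The space $J^k\pi$ of jets of sections is the complement in $\J^k$ of an invariant divisor of weight $(\pi^*K_{M'}^{-1},1)$. It does carry transcendental divisors, such as $\sin y_2=0$ for plane curves. A divisor on $J^k\pi$ that is polynomial in all derivatives extends to $\J^k$, since its defining functions are meromorphic there. The weights of the invariant divisors of this kind therefore generate the group $\{L\otimes\pi^*K_{M'}^d:(L,d)\in\W_k\}$.
\end{remark}

\subsection{The Galois group of a Lie algebra of vector fields}\label{sect:galois}

Let $\M$ be the sheaf of meromorphic functions on $M$, and let $\Bbbk=\M(M)^\g$ be the field of absolute invariants. By a \emph{module} we mean a locally free sheaf of $\M$-modules of finite rank with an action of $\g$ obeying the Leibniz rule. Submodules and morphisms are understood to be compatible with $\g$. An equivariant bundle $E$ gives the module $E_\M$ of its meromorphic sections.

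Since $\M(U)$ is a field for connected $U$, the modules form a rigid abelian tensor category with $\mathrm{End}(\mathbf 1)=\Bbbk$. Let $\T$ be the full subcategory of modules isomorphic to subquotients of the modules $\V_\M$, where $\V$ is natural. It is closed under direct sums, tensor products, duals and subquotients.

The objects of rank one in $\T$ are exactly the modules $L_\M$ with $L$ tensorial. Indeed, a representation of $\Delta_N$ has a filtration whose quotients are representations of $GL(N)$, so a simple object of $\T$ is a subquotient of a tensor bundle. An object $\F/\F'$ of rank one equals $\det\F\otimes(\det\F')^{-1}$, and both determinants are submodules of natural modules. Finally, a submodule of rank one in $\V_\M$ meets $\OO(\V)$ in an invariant invertible sheaf, because the local rings of $M$ are factorial.

Fix a coordinate ball $B\subset M$, put $\K=\M(B)$, and let $\Omega$ be an algebraic closure of $\K$. The coordinates trivialize all natural bundles over $B$. A submodule of $\V_\M$ is free over $B$, since its local bases in reduced echelon form are unique and therefore glue. Hence
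\[
\omega(\F)=\Gamma(B,\F)\otimes_\K\Omega
\]
is an exact $\Bbbk$-linear tensor functor on $\T$, with $\omega(\V_\M)=V\otimes\Omega$.

\begin{definition}
The \emph{Galois group} of $\g$ is the closed subgroup $H$ of $\Delta_N$, over $\Omega$, that preserves $\omega(\F)\subset V\otimes\Omega$ for every $V$ and every submodule $\F\subset\V_\M$. Its image in $\Delta^k_N$ is denoted $H^k$. For tensorial $L$, the character of $H$ on $\omega(L_\M)$ is denoted $\chi_L$.
\end{definition}

The group $H$ is the group of tensor automorphisms of $\omega$. Indeed, such an automorphism restricts to one of the functor $V\mapsto V\otimes\Omega$, so it is a point of $\Delta_N$, and it preserves every $\omega(\F)$. Conversely, a point of $H$ acts on all subquotients, and it commutes with morphisms because their graphs are submodules. Whenever $H$ acts on $F^k$ or $W^k$, these varieties are taken over $\Omega$.

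We need the following theorem of Deligne \cite[Th.\,1.12]{Del}. Let $\T$ be a rigid abelian tensor category with $\mathrm{End}(\mathbf 1)=\Bbbk$, let $\omega$ be an exact $\Bbbk$-linear tensor functor to vector spaces over an extension $\Omega$, and put $S=\mathrm{Spec}\,\Omega$. Then the groupoid $\mathcal G$ of tensor isomorphisms between the two pullbacks of $\omega$ to $S\times_\Bbbk S$ is faithfully flat over $S\times_\Bbbk S$, and $\omega$ is an equivalence of $\T$ with the category of finite-dimensional representations of $\mathcal G$.

\begin{lemma}\label{lem:tannaka}
Let $\F$ be an object of $\T$.

{\rm(a)} $\omega(\F)^H=\Gamma(M,\F)^\g\otimes_\Bbbk\Omega$.

{\rm(b)} The vectors of $\omega(\F)$ fixed by all commutators of $H$ form the space $\omega(\mathcal U)$ for a submodule $\mathcal U\subset\F$.
\end{lemma}

\begin{proof}
The group $H$ is the restriction of $\mathcal G$ to the diagonal. A point of $\mathcal G$ conjugates the pullback of $H$ along its source to the pullback along its target. The vectors fixed by $H$, and those fixed by the commutators, are the kernels of linear maps
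\[
\omega(\F)\to\omega(\F)\otimes\OO(H),\qquad\omega(\F)\to\omega(\F)\otimes\OO(H\times H),
\]
so their formation commutes with base change. Both subspaces are therefore preserved by $\mathcal G$, and they come from submodules. This proves (b).

The faithfully flat map $\mathcal G\to S\times_\Bbbk S$ is an $H$-torsor. So the action of $\mathcal G$ on $\omega(\F)^H$ descends to $S\times_\Bbbk S$, where it is a descent datum from $\Omega$ to $\Bbbk$. The corresponding submodule is thus a sum of copies of $\mathbf 1$, which proves (a).
\end{proof}

The kernel of $H\to H^1$ is pro-unipotent, so $X(H)=X(H^1)$. By Lemma \ref{lem:tannaka}(a), $\chi_L$ is trivial exactly when $L$ has a nonzero invariant meromorphic section. We obtain an exact sequence
\begin{equation}\label{eq:chi}
0\longrightarrow\W_0\longrightarrow\Pten(M)\stackrel{\chi}\longrightarrow X(H^1).
\end{equation}

For transitive algebras the group $H$ has a concrete description. Let $\Gamma$ be the pseudogroup generated by the local flows of $\g$. Let $\Gamma_p\subset\Delta_N$ consist of the jets of its elements that fix a point $p$.

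\begin{prop}\label{prop:transitive}
Let $\g$ be transitive, let $B$ be a small ball around $p$, and let $H_{(p)}$ be the Zariski closure of $\Gamma_p$. Then $H$ is conjugate to the extension of $H_{(p)}$ to $\Omega$, and $\chi\colon\Pten(M)\to X(H)$ is an isomorphism. If $\dim\g<\infty$, then $\g$ has finite type.
\end{prop}

\begin{proof}
A submodule of $\V_\M$ defines a meromorphic section of a Grassmann bundle of $\V$, invariant under $\Gamma$. Its indeterminacy set is invariant, hence empty. So submodules are invariant holomorphic subbundles, and these correspond to the $\Gamma_p$-invariant subspaces of $V$.

Choose $X_1,\dots,X_N\in\g$ spanning $T_pM$. For $q\in B$ let $\phi_q\in\Gamma$ be the composition $\exp(t_1X_1)\cdots\exp(t_NX_N)$, with small $t_i$, that takes $p$ to $q$. The jets of the maps $\phi_q$ form a point $\phi\in\Delta_N(\K)$, and $\omega(\F)=\phi(\F_p\otimes\Omega)$ for each invariant subbundle $\F$. By Chevalley's theorem the common stabilizer of the $\Gamma_p$-invariant subspaces is $H_{(p)}$. Thus $\phi$ conjugates $H_{(p)}$ to $H$.

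Every character of $H_{(p)}$ occurs in a subquotient of a representation of $\Delta_N$, so $\chi$ is surjective. It is injective by \eqref{eq:chi}, since there are no invariant hypersurfaces.

If $\dim\g<\infty$, then $\Gamma_p$ preserves the space of Taylor series of $\g$ at $p$, and so does $H_{(p)}$. A formal transformation that fixes $p$ and every element of $\g$ commutes with the flows, so it is the identity by transitivity. Hence $H_{(p)}$ embeds in $GL(\g)$.
\end{proof}

\subsection{Weights and generic stabilizers}\label{sect:weights}

The next lemma is a standard consequence of Rosenlicht's theorem \cite{R}, which says that rational invariants separate the orbits in a dense open set; compare \cite{PV} and \cite[\S2.5]{KS1}.

\begin{lemma}\label{lem:ros}
Let an algebraic group act on a line bundle over an irreducible variety $Y$, over an algebraically closed field of characteristic zero. If the stabilizers of generic points of $Y$ act trivially on the fibers, then the bundle has a nonzero invariant rational section.
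\end{lemma}

\begin{proof}
Let $u$ be a rational fiber coordinate. Write an invariant rational function on the total space as $P/Q$, with $P$ and $Q$ coprime polynomials in $u$ over the function field of $Y$. A group element multiplies $P$ and $Q$ by the same function on $Y$, so all ratios of their monomials are invariant. The field of invariants is therefore generated by elements homogeneous in $u$.

The degrees of homogeneous invariants form a subgroup $r\Z$ with $r\ge0$. If $r\ne1$, choose a scalar $\zeta\ne0,1$ with $\zeta^r=1$. No invariant separates a generic point $l$ of the total space from $\zeta l$, so these points lie in one orbit, contrary to the hypothesis. Hence there is an invariant $I$ of degree one, and $I=1$ defines the section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Condition \eqref{eq:main} says that $H_z$ acts trivially on the fiber at $z$ of the bundle $\omega(L_\M)\otimes\kappa^d$ over $F^k$. The pairs $(L,d)$ with $L$ tensorial that satisfy it form a group.

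For necessity we may assume, by Proposition \ref{prop:embed}, that $L\otimes\V_{k,d}$ has a nonzero invariant section $R$. This section embeds $L_\M^{-1}$ in a natural module, so $L$ is tensorial. Moreover $R$ gives a nonzero $H$-invariant section of $\omega(L_\M)\otimes\kappa^d$ over $F^k$, and \eqref{eq:main} holds wherever that section is nonzero.

Conversely, let $L$ be tensorial and let \eqref{eq:main} hold. By Lemma \ref{lem:ros}, applied to $H^k$, the bundle $\omega(L_\M)\otimes\kappa^d$ has a nonzero invariant rational section. Write it as a rational function $f/g$ on $W^k$, with $f$ and $g$ coprime polynomials. By unique factorization both are eigenvectors of $H$ and of $\Delta^k_n$. Hence, for some $e$,
\[
g\in V_{k,e}\otimes\Omega,\qquad f\in V_{k,d+e}\otimes\Omega .
\]

The character of $g$ need not come from a line bundle on $M$, so we modify the fraction. Let $\mathcal U\subset(\V_{k,e})_\M$ be the submodule of Lemma \ref{lem:tannaka}(b), and let $r$ be its rank. Then $g\in\omega(\mathcal U)$, and $H$ acts on $\omega(\mathcal U)$ by commuting operators. Each of their common generalized eigenspaces contains a common eigenvector. So there are eigenvectors $g_1=g,g_2,\dots,g_r$, with repetitions allowed, whose characters have product $\det\omega(\mathcal U)$.

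Choose a tensorial $L'$ with $L'_\M=(\det\mathcal U)^{-1}$. The nonzero polynomials $g_1g_2\cdots g_r$ and $fg_2\cdots g_r$ give $H$-invariant vectors in
\[
\omega(L'_\M)\otimes V_{k,re}\qquad\text{and}\qquad\omega(L_\M\otimes L'_\M)\otimes V_{k,d+re}.
\]
By Lemma \ref{lem:tannaka}(a), both $L'\otimes\V_{k,re}$ and $L\otimes L'\otimes\V_{k,d+re}$ have nonzero invariant meromorphic sections on $M$. Their ratio is an invariant meromorphic section of $L\otimes\kappa^d$ on $\J^k$. Hence $(L,d)\in\W_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
By Theorem \ref{Th2} and \eqref{eq:chi}, the group $\W/\W_0$ embeds in $X(H^1)\oplus\Z$. Restricting the characters of the algebraic group $H^1\subset GL(N,\Omega)$ to a maximal torus is a homomorphism with finite kernel. So $X(H^1)$ is finitely generated of rank at most $N$. A transitive algebra has no invariant hypersurfaces, so $\W_0=0$ in that case. Example A attains the rank $N+1$.
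\end{proof}

\section{Lie algebras of finite type}

\subsection{Pseudo-stabilization}\label{sect:pseudo}

For $k\ge1$ the fiber of $F^{k+1}\to F^k$ is an affine space modeled on $S^{k+1}\tau^*\otimes\nu$, and for $k=0$ it is a Grassmannian. A point $z'\in\J^{k+1}$ over $z\in\J^k$ determines an $n$-plane in $T_z\J^k$ that projects isomorphically onto $\tau_{z'}$. These planes span the Cartan distribution $\CC$ at $z$; for $k=0$ we have $\CC=TM$. This distribution is bracket generating and has rank at least $2$.

\begin{lemma}\label{lem:scalar}
Suppose that a transformation fixes a $k$-jet $z$ and every $(k+1)$-jet $z'$ over it. Then there is a scalar $t$ such that it acts by $t$ on $\tau_{z'}$ and on $\CC_z$, and by $t^{k+1}$ on $\nu_{z'}$.
\end{lemma}

\begin{proof}
For $k=0$ the linear part preserves all $n$-planes, so it is scalar. For $k\ge1$ the action on $S^{k+1}\tau^*\otimes\nu$ is trivial, so it is scalar on both factors. It then preserves the line through $\ell^{k+1}$ for every $\ell\in\tau^*$. Thus it is a scalar $t$ on $\tau$, and $t^{k+1}$ on $\nu$. It preserves each of the $n$-planes spanning $\CC_z$ and acts on each of them by $t$.
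\end{proof}

\begin{prop}\label{prop:pseudo}
Let $\fa$ be a finite-dimensional Lie algebra of holomorphic vector fields on a connected manifold of dimension $N$, with $s_k=s_{k+1}>0$. Then $s_k=1$, the isotropy algebra of a generic point of $\J^{k+1}$ acts nontrivially on $\tau$, and $\fa$ is equivalent to \eqref{eq:model} near a generic point.
\end{prop}

\begin{proof}
We identify $\fa$ with its prolongation to $\J^k$. Let $Z\subset\J^k$ be the dense open set where the isotropy algebra $\fa_z$ has its minimal dimension $s_k$. For $z'\in\J^{k+1}$ over $z\in Z$ we have $\fa_{z'}\subset\fa_z$ and $\dim\fa_{z'}\ge s_{k+1}$, so $\fa_{z'}=\fa_z$. By Lemma \ref{lem:scalar}, the linearization $d_zX$ of $X\in\fa_z$ acts on $\CC_z$ by a scalar $c_z(X)$.

The spaces $\fa_z$ form a subbundle of $Z\times\fa$. For a local section $z\mapsto X_z$, differentiating $X_z(z)=0$ in a direction $v\in T_z\J^k$ gives
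\begin{equation}\label{eq:diff}
(\p_vX)(z)=-d_zX_z(v),\qquad\text{where }\p_vX\in\fa .
\end{equation}
Suppose that $c\equiv0$. Then $\p_vX\in\fa_z$ for all $v\in\CC_z$. So the map $z\mapsto\fa_z$ is constant along $\CC$, and hence locally constant. The fields in $\fa_z$ then vanish on an open set, which contradicts $s_k>0$. (This is the classical argument for the stabilization theorem.)

Therefore, for generic $z$, there is $E\in\fa_z$ with $c_z(E)=1$. Let $\CC=\CC^1\subset\CC^2\subset\cdots$ be the weak derived flag. The map $d_zE$ acts on $\CC^j_z/\CC^{j-1}_z$ as multiplication by $j$, so it is invertible. By \eqref{eq:diff}, $\fa$ is transitive at $z$.

Consider the Tanaka--Weisfeiler filtration \cite{T,W}:
\begin{gather*}
\fa^0=\fa_z,\qquad\fa^{-j}=\{X\in\fa:X(z)\in\CC_z^j\}\quad(j\ge1),\\
\fa^{j+1}=\{X\in\fa^j:[X,\fa^{-1}]\subset\fa^j\}\quad(j\ge0).
\end{gather*}
It satisfies $[\fa^i,\fa^j]\subset\fa^{i+j}$. The negative part of the graded algebra $\gr\,\fa$ is isomorphic to the symbol algebra $\mathfrak m$ of $\CC$ at $z$, and it is generated by $\gr_{-1}\simeq\CC_z$. We have $\fa^1=\ker c_z$, so $\gr_0=\C E$. The operator $\mathrm{ad}\,E$ acts by $-1$ on $\gr_{-1}$, and hence by $j$ on $\gr_j$ for every $j$.

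Suppose that $\gr_1\ne0$. Then $[Y,v]=2E$ for some $Y\in\gr_1$ and $v\in\gr_{-1}$, and $(Y,2E,v)$ is an $\mathfrak{sl}(2)$-triple in $\gr\,\fa$. In a finite-dimensional $\mathfrak{sl}(2)$-module the weight $0$ has at least the multiplicity of the weight $-2$. This gives
\[
1=\dim\gr_0\ge\dim\gr_{-1}=\mathrm{rank}\,\CC\ge2,
\]
a contradiction. So $\fa^1=\fa^2$, which means that $\fa^1$ is normalized by $\fa^{-1}$. As $\fa^{-1}$ generates $\fa$, the subspace $\fa^1$ is an ideal contained in the isotropy algebra of a transitive algebra. Hence $\fa^1=0$ and $\fa_z=\C E$. This proves the first two claims.

The eigenspaces of $\mathrm{ad}\,E$ now identify $\fa$ with $\gr\,\fa=\mathfrak m\rtimes\C E$. The isotropy algebra of the point $p=\pi_{k,0}(z)$ contains $E$, so it is graded. It equals $\mathfrak v\oplus\C E$, where $\mathfrak v\subset\mathfrak m$ is the graded subspace associated with $\ker d_z\pi_{k,0}$. The pair $(\mathfrak m,\mathfrak v)$ depends only on $n,m,k$, because local biholomorphisms act transitively on $\J^k$. A transitive algebra is determined near $p$ by the pair $(\fa,\fa_p)$. So all algebras that pseudo-stabilize at order $k$ are locally equivalent.

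It remains to check that \eqref{eq:model} is one of them. Its generators other than the dilation span an ideal that is simply transitive on the standard chart of $\J^k$. The coordinates $y^j_\sigma$ with $|\sigma|=k+1$ are invariant. Hence $s_k=s_{k+1}=1$.
\end{proof}

This proves Theorem \ref{Th5}(i).

\subsection{The order of freeness}\label{sect:free}

We next remove the finite part of the generic stabilizer.

\begin{lemma}\label{lem:free}
Let $H\subset\Delta_N$ be a closed subgroup of finite dimension, over an algebraically closed field of characteristic zero. Let $s_j$ be the generic dimension of its stabilizers on $F^j$, and suppose that $s_k=s_{k+1}$. Assume either that $s_k=0$, or that $s_k=1$ and the generic isotropy algebra on $F^{k+1}$ acts nontrivially on $\tau$. Then $H$ acts freely on a dense open subset of $F^{k+2}$.
\end{lemma}

\begin{proof}
The kernels of $H\to\Delta^l_N$ are pro-unipotent, hence connected, so $H$ embeds in some $\Delta_N^l$.

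Let $z\in F^k$ be generic. Every point over $z$ in $F^{k+1}$ has a stabilizer of dimension at least $s_{k+1}=\dim H_z$. So the identity component $H_z^\circ$ acts trivially on the fiber over $z$. The finite group $H_z/H_z^\circ$ acts on this irreducible fiber. Therefore the stabilizer $S=H_{z'}$ of a generic point $z'$ of the fiber fixes the whole fiber.

By Lemma \ref{lem:scalar}, $S$ acts on $\tau$ by a character $t$ and on $\nu$ by $t^{k+1}$. The kernel of $t$ is thus unipotent. By hypothesis it is also finite, so it is trivial, and $S$ is a subgroup of the multiplicative group.

The group $S$ acts on the affine fiber of $F^{k+2}$ over $z'$ with linear part $t^{k+1}t^{-(k+2)}=t^{-1}$. Being diagonalizable, it has a fixed point, and it acts freely away from that point. So the points of $F^{k+2}$ with trivial stabilizer form a dense constructible set.
\end{proof}

To apply Proposition \ref{prop:pseudo} to the Galois group, we realize its Lie algebra as a generic isotropy algebra.

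\begin{lemma}\label{lem:local}
Let $\g$ have finite type. There are a ball $U\subset B$ and a finite-dimensional Lie algebra $\fa$ of holomorphic vector fields on $U$ with the following property. For every $j$, the generic isotropy algebras of $H$ on $F^j$ and of $\fa$ on $\J^j|_U$ have the same dimension, and for $j\ge1$ so do their images in $\mathrm{End}(\tau)$.
\end{lemma}

\begin{proof}
Let $x=(x^1,\dots,x^N)$ be the coordinates on $B$, and let $\epsilon=(\epsilon^1,\dots,\epsilon^N)$ be formal variables. For a submodule $\F\subset\V_\M$ let $\hat\F$ be the $\K[[\epsilon]]$-span of the Taylor series $s(x+\epsilon)$ of its sections over $B$. Let $\mathcal R$ consist of the formal vector fields $\eta=\sum\eta^i\p_{\epsilon^i}$, with $\eta^i\in\K[[\epsilon]]$, whose Lie derivative $L_\eta$ in the variables $\epsilon$ preserves every $\hat\F$. This is a Lie algebra over $\K$.

The commuting operators $\nabla_i=\p_{x^i}-\p_{\epsilon^i}$ annihilate Taylor series, so they preserve every $\hat\F$. Since $L_{\nabla_i\eta}=[\nabla_i,L_\eta]$, they also preserve $\mathcal R$.

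The reduction of $\hat\F$ modulo $(\epsilon)^{r+1}$ is the space of sections over $B$ of the jet module $J^r\F$. The latter is a submodule of the natural module $(J^r\V)_\M$. Hence a field $\eta$ that vanishes at $\epsilon=0$ belongs to $\mathcal R$ if and only if it is a $\K$-point of $\mathrm{Lie}(H)$. The group $H$ is defined over $\K$, so $\dim_\K\mathcal R\le\dim H+N$.

Thus $\nabla$ is a flat meromorphic connection of finite rank on $B$. Choose a basis of $\mathcal R$, and a ball $U$ on which the connection matrices and the values of the basis at $\epsilon=0$ are holomorphic. The flat elements of $\mathcal R\otimes_\K\M(U)$ form a complex Lie algebra of dimension $\dim_\K\mathcal R$. Each of them is the Taylor series $X(x+\epsilon)$ of its value $X$ at $\epsilon=0$, which is a holomorphic vector field on $U$. Let $\fa$ be the algebra of these fields.

Taylor expansion identifies $\fa\otimes\M(U)$ with $\mathcal R\otimes_\K\M(U)$. It takes the kernel of the evaluation map to the space spanned by the $\K$-points of $\mathrm{Lie}(H)$. The dimensions to be compared are therefore computed from the generic ranks of the same matrices, whose entries are meromorphic in $x$ and polynomial in the jet coordinates.
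\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $s_j$ be the generic dimension of the stabilizers of $H$ on $F^j$, so that $s_0=\dim H$. The sequence is non-increasing, so $s_k=s_{k+1}$ for some $k\le\dim H$. By Lemma \ref{lem:local} and Proposition \ref{prop:pseudo}, the hypothesis of Lemma \ref{lem:free} holds for this $k$. Hence generic points of $F^{\dim H+2}$ have trivial stabilizer, and condition \eqref{eq:main} is empty in this order. Theorem \ref{Th2} gives the first statement, and Proposition \ref{prop:transitive} gives the second. The last one is shown in Example C.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th5}(ii)]
Let $G$ be the group, let $\fa$ be its Lie algebra of vector fields, and choose $k\le s=s_0$ with $s_k=s_{k+1}$. The stabilizer $G_p$ of a point embeds in some $\Delta_N^l$, because the action is faithful and $M$ is irreducible. For generic $p$, Proposition \ref{prop:pseudo} shows that $G_p$ satisfies the hypothesis of Lemma \ref{lem:free}. So the constructible set of points of $\J^{k+2}$ with trivial stabilizer is dense. Sharpness is again shown in Example C.
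\end{proof}

\subsection{Example A: Lie algebras on affine space}

For the Heisenberg algebra $\langle\p_x,\p_y,y\p_x\rangle$ on $\C^2$ the group $H$ is unipotent. So $\W=\Z$, generated by $\kappa$, in agreement with the computation in \cite[\S3.3]{KS1}.

For $\g=\langle\p_{x^i},x^i\p_{x^i}:1\le i\le N\rangle$ on $\C^N$ the group $H$ is the diagonal torus. By Theorem \ref{Th4}, $\W\simeq\Z^{N+1}$ for every $n$. This attains the bound of Theorem \ref{Th3}.

The algebra $\g=\langle\p_x,\p_y,E\rangle$, with $E=x\p_x+\alpha y\p_y$ and $\alpha\notin\mathbb Q$, is not algebraic. Here $H$ is the two-dimensional diagonal torus, so $\W\simeq\Z^3$. The cocycle with $\lambda(\p_x)=\lambda(\p_y)=0$ and $\lambda(E)=c$ has the local relative invariant $y_1^{c/(\alpha-1)}$ for every $c\in\C$. It is the weight of a divisor on some $\J^k$ if and only if $c\in\Z+\alpha\Z$.

For $\g=\langle\sin x\,\p_x,\p_y\rangle$ each line $x=\pi j$, $j\in\Z$, is invariant. The weights of these lines are independent, because all absolute invariants are constant. So $\W_0$ is not finitely generated.

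\subsection{Example B: Submanifolds of projective space}

Let $\g=\mathfrak{sl}(N+1,\C)$ act on $M=\C P^N$, and let $n$ be arbitrary. Then $\Pic_\g(M)=\{\OO(a):a\in\Z\}$ by \cite[\S2.3]{KS1}. The group $H$ is the stabilizer of a point in $PGL(N+1)$. Its linear part is $GL(N)$, so $\Pten(M)$ is generated by $K_M=\OO(-N-1)$. By Theorem \ref{Th4},
\[
\W=\{\OO(a)\otimes\kappa^d:\ a\in(N+1)\Z,\ d\in\Z\}.
\]
This subgroup has index $N+1$ in $\Pic_{\g^{(1)}}(\J^1)$. The case of plane curves was obtained in \cite[\S3.4]{KS1} from explicit invariants of orders $2$, $5$ and $7$.

Theorem \ref{Th3} has no analogue for the monoid of weights of effective divisors. To see this, let $n=1$. A nonzero invariant section of $\OO(a)\otimes\V_{k,d}$ gives at each point a nonzero polynomial on $W^k$. Invariance under the homotheties centered at that point forces this polynomial to have ordinary degree $Na/(N+1)$. So $a>0$ unless $(a,d)=(0,0)$. If the monoid were finitely generated, the ratio $d/a$ would be bounded on it.

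On the other hand, consider the Wronskian of a basis of the forms of degree $e$, and put $r=\binom{N+e}{N}$. It is a nonzero invariant section of $\OO(er)\otimes\kappa^{r(r-1)/2}$. Its ratio $d/a=(r-1)/(2e)$ tends to infinity with $e$, since $N\ge2$.

\subsection{Example C: The order bound is attained}

Let $r=4l-2$ with $l\ge1$, and let $M$ be the total space of $\OO(r)\to\C P^1$. The connected algebraic group $G=PGL(2)\ltimes H^0(\C P^1,\OO(r))$ acts faithfully and transitively on $M$. In the standard chart its Lie algebra is
\[
\g=\langle\p_x,\ 2x\p_x+ry\p_y,\ x^2\p_x+rxy\p_y,\ \p_y,\ x\p_y,\ \dots,\ x^r\p_y\rangle .
\]
The group $H$ is the stabilizer of the origin. It has dimension $r+2$ and consists of the maps
\[
(x,y)\mapsto\Bigl(\frac{tx}{1+cx},\ \frac{t^{r/2}(y+P(x))}{(1+cx)^r}\Bigr),\qquad\deg P\le r,\quad P(0)=0 .
\]
A suitable $P$ brings a generic $(r+3)$-jet of a curve to the form
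\[
y=a_1x^{r+1}+a_2x^{r+2}+a_3x^{r+3},\qquad a_1\ne0 .
\]
The map with $t=1$ and $P=0$ replaces $a_2$ by $a_2+ca_1$, so we may assume $a_2=0$. The resulting polynomial is odd. Since $r/2$ is odd, the element with $t=-1$, $c=0$, $P=0$ is $(x,y)\mapsto(-x,-y)$. It fixes this jet and acts on $\tau$ by $-1$.

Hence $G$ is not generically free on $\J^{\dim H+1}$, and $\kappa\notin\W_{\dim H+1}$ by Theorem \ref{Th2}. By Theorem \ref{Th4} we have $\kappa\in\W_{\dim H+2}$. So the orders in Theorems \ref{Th4} and \ref{Th5}(ii) are attained whenever the dimension of the stabilizer is a positive multiple of $4$.

\subsection{Example D: A vector field of infinite type}

The fundamental group $\Pi$ of $C=\C\setminus\Z$ is free of countably infinite rank. Let it act on $\C^2$ through a group of polynomial automorphisms that contains all invertible affine maps, and all maps $(y^1,y^2)\mapsto(y^1,y^2+P(y^1))$, with coefficients in $\mathbb Q(i)$. Put $M=(\tilde C\times\C^2)/\Pi$, where $\tilde C$ is the universal cover. Let $\g=\langle\p_t\rangle$, where $t$ is the coordinate on $C$, and take $n=1$. The bundle $K_M$ is tensorial, and we claim that it is not in $\W$.

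On the jets of graphs $y=y(t)$, a nonzero invariant meromorphic section of $K_M$ would have the form
\[
f(y,y',\dots,y^{(k)})\,dt\wedge dy^1\wedge dy^2,
\]
with $f$ independent of $t$. It satisfies $(f\circ\phi^{(k)})\det d\phi=f$ for all $\phi$ in the image of $\Pi$. By continuity this holds for the affine and triangular maps with complex coefficients, and so for the group that they generate.

This group is transitive on the jets with $y'\ne0$. Indeed, center $t$ at the base point. An affine map arranges that $y(0)=0$ and $(y^1)'(0)\ne0$. A map $y^2\mapsto y^2+P(y^1)$ then gives $y^2=t$ to order $k$, and a map $y^1\mapsto y^1-Q(y^2)$ gives $y=(0,t)$. So $f$ has neither zeros nor poles on these jets. But $\mathrm{diag}(2,1)$ fixes the jet of $(0,t)$ and has determinant $2$, a contradiction.

Thus condition \eqref{eq:main} cannot be omitted, even for a one-dimensional algebra. By Theorem \ref{Th4} this algebra has infinite type.

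\section{Outlook}

Theorem \ref{Th2} reduces the weight problem on $\J^k$ to the computation of a generic stabilizer, and for finite type only the characters of $H$ are needed. For infinite type, Theorem \ref{Th3} shows that $\W=\W_k$ for some $k$, but we have no bound on this order. It would be useful to have one in terms of the Lie equation of the pseudogroup.

We have not treated invariant divisors on a differential equation, which are covered under the hypotheses of \cite{KS2}, nor algebras of contact vector fields. In both cases the fibers change, and Proposition \ref{prop:chow} would need a substitute for \eqref{eq:codim}. Finally, Example B shows that the weights of effective divisors form a more complicated object than the group they generate. Even the cone that they span remains to be described in general.

\end{document}
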